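\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}
\hypersetup{hidelinks}
\usepackage[a4paper,margin=3cm]{geometry}
\newcommand{\Cramer}{\operatorname{Cram\acute{e}r}}
\newcommand{\Siegel}{\operatorname{Siegel}}
\newcommand{\qp}{\operatorname{qp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Polynomial progressions with prime parameters]{Quasipolynomial bounds for sets lacking polynomial progressions with several prime parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

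\begin{document}

\begin{abstract}
Let $P\in\Z[y]$ be nonconstant and let $k\ge3$. We prove that a subset of $[N]$ with no $k$-term arithmetic progression of nonzero common difference $P(p_1)-P(p_2)$, where $p_1,p_2$ are prime, has size $O(N\exp(-(\log N)^c))$. The same bound holds for progressions of any length and complexity generated by a locally surjective polynomial map in prime variables. In particular, these configurations occur in every set with divergent reciprocal sum.

By Behrend's construction, the shape of the bound is optimal. Earlier bounds for long progressions with sparse polynomial differences saved less than any power of $\log N$.

The main step compares the polynomial count with a linear count, with quasipolynomially small error and with no growing $W$-trick. It rests on a signed weight on tuples of primes that cancels the local biases of the polynomial. The density bounds then follow from the recent quasipolynomial form of Szemer\'edi's theorem.
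\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The theorem of Bergelson and Leibman~\cite{BL} finds, in every set of integers of positive upper density, a \emph{polynomial progression} $x,x+P_1(y),\ldots,x+P_{k-1}(y)$, whenever the integer polynomials $P_i$ vanish at the origin. Wooley and Ziegler~\cite{WZ} showed that the parameter can be taken to be a shifted prime. Density bounds for several families of such progressions were recently obtained by Krause, Mousavi, Tao and Ter\"av\"ainen~\cite{KMTT}.

Write $r_k(N)$ for the largest size of a subset of $[N]\coloneqq\{1,\dots,N\}$ with no nonconstant $k$-term arithmetic progression. A recent preprint of OpenAI~\cite[Theorem~1.1]{OpenAI} proves that
\begin{equation}\label{e:szemeredi}
 r_k(N)\ll_k N\exp\bigl(-(\log N)^{c_k}\bigr)
\end{equation}
for every $k\ge3$ and some $c_k>0$. One would like bounds of this strength for polynomial and prime differences. The known reductions to the linear problem cannot supply them. They use the $W$-trick, whose error is no smaller than a negative power of $\log N$, and so they lose a logarithm. We give a reduction without this loss. It applies to every polynomial once a second prime parameter is allowed.

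\subsection{Main results}

We begin with a qualitative consequence, which strengthens Erd\H{o}s's conjecture on arithmetic progressions.

\begin{corollary}[Divergent reciprocal sums]\label{c:erdos}
Let $A\subseteq\mathbb N$ satisfy $\sum_{a\in A}1/a=\infty$, and let $P\in\Z[y]$ be nonconstant. Then $A$ contains arbitrarily long arithmetic progressions whose common difference is nonzero and of the form $P(p_1)-P(p_2)$ with $p_1,p_2\in\mathbb P$.
\end{corollary}

These differences are sparse: if $d=\deg P\ge3$, only $O(N^{2/d})$ of them lie in $[N]$. The corollary follows from the next theorem.

\begin{theorem}[Multiples of a polynomial difference]\label{t:two}
Let $k\ge3$, let $P\in\Z[y]$ be nonconstant, and let $a_1,\ldots,a_{k-1}$ be distinct nonzero integers. Suppose that $0,a_1,\ldots,a_{k-1}$ lie among $\ell$ consecutive integers. Let $N$ be sufficiently large, and let $A\subseteq[N]$ contain no progression
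\[
 x,\ x+a_1n,\ \ldots,\ x+a_{k-1}n
 \quad\textup{with}\quad n=P(p_1)-P(p_2)\ne0,\quad p_1,p_2\in\mathbb P.
\]
Then there are $c,c'>0$, depending only on $P$ and the $a_i$, such that the following hold.
\begin{enumerate}
\item With $T=\lfloor\exp((\log N)^c)\rfloor$, we have $|A|\ll N\,r_\ell(T)/T$.
\item We have $|A|\ll N\exp(-(\log N)^{c'})$.
\end{enumerate}
\end{theorem}

There is no intersectivity hypothesis, and shifted primes are covered by taking $P(y-1)$ in place of $P(y)$. Part~(1) does not use~\eqref{e:szemeredi}. Behrend's construction~\cite{Behrend} gives admissible sets $A$ of size $N\exp(-O(\sqrt{\log N}))$, so only the exponent in part~(2) can be improved.

Our general result concerns a polynomial map $Q=(Q_1,\ldots,Q_m)$, with $Q_j\in\Z[y_1,\ldots,y_r]$. Let $d\ge1$ be its degree, and let $Q^\sharp$ be its homogeneous part of degree $d$. A point is \emph{regular} for such a map if the Jacobian there has rank $m$.

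\begin{definition}\label{d:surjective}
The map $Q$ is \emph{locally surjective} if the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Q^\sharp$ has a regular zero in $(0,\infty)^r$.
\item For every prime $p$, the map $Q$ has a zero in $(\Z_p^\times)^r$ that is regular over $\mathbb Q_p$.
\item For every sufficiently large prime $p$, each element of $\F_p^m$ is the image of a point of $(\F_p^\times)^r$ that is regular over $\F_p$.
\end{enumerate}
\end{definition}

Conditions (a) and (b) are the usual local solubility conditions. Condition (c) is automatic if $d\ge2$, $r\ge m+2$ and $Q^\sharp=0$ defines a smooth projective complete intersection; see Lemma~\ref{l:examples}. Thus the number of variables required does not grow with the degree.

\begin{theorem}[Locally surjective progressions]\label{t:general}
Let $Q$ be locally surjective, and let $L_1,\ldots,L_{k-1}$ be distinct nonzero integer linear forms in $m$ variables. Let $A\subseteq[N]$ contain no progression
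\[
 x,\ x+L_1(Q(\mathbf p)),\ \ldots,\ x+L_{k-1}(Q(\mathbf p))
 \quad\textup{with}\quad \mathbf p\in\mathbb P^r
\]
whose terms are pairwise distinct. Then, for some $c=c(Q,L_1,\ldots,L_{k-1})>0$,
\[
 |A|\ll N\exp\bigl(-(\log N)^c\bigr).
\]
\end{theorem}

Both theorems come from a comparison estimate for arbitrary bounded functions. Set $L_0=0$. For $X\in\mathbb N$ and a tuple $f=(f_0,\ldots,f_{k-1})$ of functions on $\Z$, write
\[
 \mathcal C_f(n)\coloneqq\E_{x\in[X]}\prod_{i=0}^{k-1}f_i(x+L_i(n)),\qquad n\in\Z^m.
\]

\begin{theorem}[Comparison with a linear count]\label{t:comparison}
Let $Q$ and the $L_i$ be as in Theorem~\ref{t:general}. There are $c>0$, a subgroup $\mathcal L\le\Z^m$ of finite index, and a smooth function $J\ge0$ supported in $(-1,1)^m$ with $J(0)>0$, such that the following holds. Let $M\in\mathbb N$ be sufficiently large and set $X=M^d$. There is a weight $\omega\colon[M]^r\to\R$, supported on $\mathbb P^r$ and satisfying $|\omega|\le\exp(\sqrt{\log M})$, such that
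\[
 \E_{y\in[M]^r}\omega(y)\,\mathcal C_f(Q(y))
 =\frac1{X^m}\sum_{n\in\mathcal L}J\Bigl(\frac nX\Bigr)\mathcal C_f(n)
 +O\bigl(\exp(-(\log M)^c)\bigr)
\]
for all $1$-bounded $f_0,\ldots,f_{k-1}\colon\Z\to\C$.
\end{theorem}

The subgroup $\mathcal L$ does not depend on $M$, and the main term contains no singular series.

We do not obtain quasipolynomial bounds for the one-parameter differences $p-1$ or $P(p-1)$ of~\cite{KMTT}. For these, condition~(c) fails. For instance, $p-1$ almost never lies in the class $-1$ modulo a given prime, and no weight can supply a missing class. Theorem~\ref{t:two} shows that one further prime parameter always removes this obstruction.

\subsection{Previous work}

\subsubsection{Prime parameters}

Tao and Ter\"av\"ainen~\cite{TT} proved iterated logarithm bounds for arithmetic progressions with difference $p-1$. For the configurations $x+a_iP(p-1)$ with $P(0)=0$, the density bounds of~\cite[Theorem~1.3]{KMTT} are
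\[
 \frac{|A|}{N}\ll
 \begin{cases}
 \exp(-(\log\log N)^c),&P'(0)\ne0,\ k=3,\\
 \exp(-(\log\log\log N)^c),&P'(0)\ne0,\ k\ge4,\\
 (\log\log\log N)^{-c},&P'(0)=0.
 \end{cases}
\]
Inserting~\eqref{e:szemeredi} into that argument would give at best $\exp(-(\log\log N)^c)$. The same paper obtains $(\log N)^{-c}$ for distinct degree progressions.

Much more is known for two-point patterns. Green~\cite{Green} proved a power saving for the difference $p-1$, also by constructing a special weight on the primes. Doyle and Rice~\cite{DR1,DR2} obtained quasipolynomial bounds for a large class of polynomials in two or more integer or prime variables. They exploit the better local distribution of such polynomials, as we do, within a Fourier-analytic density increment.

\subsubsection{Integer parameters}

Before~\eqref{e:szemeredi}, quasipolynomial bounds for $r_k(N)$ were known for $k=3$, by Kelley and Meka~\cite{KM}. The best bounds for longer progressions were those of~\cite{GT4,LSS-Sz}, and each of these transfers through Theorem~\ref{t:two}(1) with only a change of exponent. Progressions with polynomial difference were treated by Prendiville~\cite{Prendiville}, by Peluse, Sah and Sawhney~\cite{PSS}, and by Altman and Sawhney~\cite{AS}. For other families, see~\cite{Peluse,SW,BGS}.

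The closest work in method is~\cite{AS}, which builds on~\cite{PSS}. From it we take the scheme of replacing the functions one at a time by nilsequences and then lowering the step with Leng's theorem~\cite{Leng}. A qualitative antecedent is Frantzikinakis's comparison of polynomial and linear averages in totally ergodic systems~\cite{Frantzikinakis}. The new ingredients here are the weight of Section~\ref{s:weight} and its use inside the step reduction.

\subsection{An overview of the proofs}

Take $Q(y_1,y_2)=y_1^d-y_2^d$, and let $A$ have density $\delta$. By~\eqref{e:szemeredi}, the normalized number of arithmetic progressions in $A$ is at least
\[
 \eta=\exp\bigl(-(\log(2/\delta))^{O(1)}\bigr).
\]
To detect them we must control the distribution of $Q$ to all moduli up to about $1/\eta$. The $W$-trick does this with a modulus exponential in $1/\eta$, which is where a logarithm is lost.

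For a large prime $p$, every fibre of $Q$ modulo $p$ has at least $p-O(\sqrt p)$ regular points. Dividing by the size of the fibre gives a weight $v_p$ under which $Q$ is exactly uniformly distributed in $\Z_p$. The variance of $v_p$ is $O(1/p)$. Hence the product of the $v_p$ over $p\le w$ has moments of size $(\log w)^{O(1)}$, and it is well approximated by the terms in its expansion that involve at most $\log w$ primes. Those terms have moduli $\exp(O(\log^2w))$, rather than $\exp(w)$.

This creates a circularity. The truncated weight corrects the moduli up to $w$, but its own complexity exceeds $w$. Applying equidistribution theory to it term by term would produce moduli that have not been corrected. We avoid this by showing that the weight is almost periodic in the Gowers norms at every intermediate accuracy: for each $H$ up to a power of $w$, it lies within $1/H$ of a weight of complexity $\exp((\log H)^{O(1)})$. A nilsequence of complexity $H$ therefore sees only a part of the weight whose complexity is quasipolynomial in $H$. The step reduction then runs with constants independent of $w$. It ends at a major arc phase of modulus less than $w$, where the two counts agree by construction.

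\subsection{Organization of the paper}
Section~\ref{s:notation} fixes notation and collects the inputs on primes and nilsequences. Section~\ref{s:uniform} contains the uniformity estimates. The weight is built in Section~\ref{s:weight}, and Theorem~\ref{t:comparison} is proved in Section~\ref{s:comparison}. The density bounds are deduced in Section~\ref{s:density}.

\section{Notation and preliminaries}\label{s:notation}

Implied constants may depend on the fixed polynomials and linear forms, and on all degrees, numbers of variables and orders of norms. The integer $M$ is sufficiently large. We write $e(u)=e^{2\pi iu}$, $[\pm X]=[-X,X]\cap\Z$ and $\Delta_hf(x)=f(x)\overline{f(x+h)}$. All $L^t$ norms are taken with respect to probability measures.

For $H\ge10$, the symbol $\qp(H)$ denotes a positive quantity bounded by $\exp((\log H)^{O(1)})$, which may change from line to line. Note that $\qp(\qp(H))=\qp(H)$. We only ever iterate this a bounded number of times.

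A real polynomial $\sum_\nu\alpha_\nu n^\nu$ is \emph{$H$-major at scale $X$} if there is a positive integer $q\le H$ with $\|q\alpha_\nu\|_{\R/\Z}\le HX^{-|\nu|}$ for all $\nu\ne0$. Up to polynomial changes in $H$, this property is preserved by addition and by integer translations of size $O(X)$.

\subsection{Gowers norms}

For finitely supported $f\colon\Z^r\to\C$ and a box $B\subseteq\Z^r$, set
\[
 \|f\|_{U^s(\Z^r)}^{2^s}\coloneqq\sum_{x,h_1,\ldots,h_s}\Delta_{h_1}\cdots\Delta_{h_s}f(x),
 \qquad
 \|f\|_{U^s[B]}\coloneqq\frac{\|f\1_B\|_{U^s(\Z^r)}}{\|\1_B\|_{U^s(\Z^r)}}.
\]
We write $U^s[M]$ when $B=[M]^r$. On the compact group $\widehat\Z^r=\prod_p\Z_p^r$, the norm is defined with Haar integrals. In both settings the normalized $U^s$ norm is bounded by a constant times the $L^{2^s}$ norm.

For $s\ge2$ these norms are invariant under multiplication by linear phases. By Fourier expansion, restriction to a residue class does not increase $\|f\|_{U^s[M]}$. Likewise, for $r=1$, restriction to an interval costs a factor $O(\log M)$. Hence multiplication by a function whose supremum and total variation are at most $V$ costs a factor $O(V\log M)$.

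\subsection{A sieve estimate}

Let $0<c_0<1/11$ be the constant fixed in~\cite[Section~2]{KMTT}, and set
\[
 Y\coloneqq\bigl\lceil\exp((\log M)^{c_0})\bigr\rceil.
\]
A \emph{sifted set} of modulus $q$ is a set
\[
 \{y\in\widehat\Z^n: y\equiv a\ (\mathrm{mod}\ q),\ \ y\bmod p\notin\Omega_p\text{ for all }p\le Y\},
\]
where $\Omega_p\subseteq\F_p^n$ and $|\Omega_p|\ll p^{n-1}$. A function has \emph{mass at most $B$} if it is a linear combination of indicators of sifted sets of moduli at most $B$, and the absolute values of the coefficients sum to at most $B$. We also regard such functions as functions on $\Z^n$.

\begin{lemma}\label{l:sieve}
Let $K\subseteq[-1,1]^n$ be convex. Suppose that the mass of $F$, the supremum of $\phi\colon[-1,1]^n\to\C$ and the Lipschitz constant of $\phi$ are all at most $\exp(\sqrt{\log M})$. Then
\[
 \frac1{M^n}\sum_{y\in\Z^n\cap MK}\phi\Bigl(\frac yM\Bigr)F(y)
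 =\int_K\phi\int_{\widehat\Z^n}F+O\bigl(\exp(-\sqrt{\log M})\bigr).
\]
\end{lemma}

\begin{proof}
Let $j=\lceil(\log M)^{2/3}\rceil$. Expand the indicator of a sifted set by inclusion--exclusion, keeping the terms with fewer than $j$ primes. By the Bonferroni inequalities, the remainder is bounded pointwise by $\sum_{p_1<\cdots<p_j\le Y}\prod_i\1_{\Omega_{p_i}}$. The integral of this bound is at most $(O(\log\log Y))^j/j!\le e^{-j}$.

Since $Y^j=M^{o(1)}$, the retained terms and the bound for the remainder involve $M^{o(1)}$ residue classes, each of modulus $M^{o(1)}$. On each class, the normalized sum may be replaced by the corresponding integral with error $M^{-1+o(1)}$. The total error is therefore $O(\exp(2\sqrt{\log M})e^{-j})$.
\end{proof}

Let $F$ be real, of mass at most $\exp((\log M)^{1/3})$, and let $t$ be a fixed even integer. Both $F^t$ and the product of $F$ over the vertices of an $s$-dimensional cube have mass $\exp(O((\log M)^{1/3}))$. Thus
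\begin{equation}\label{e:model-norms}
\begin{split}
 \|F\|_{U^s[M]}^{2^s}&=\|F\|_{U^s(\widehat\Z^r)}^{2^s}+O\bigl(\exp(-\sqrt{\log M})\bigr),\\
 \|F\|_{L^t([M]^r)}^{t}&=\|F\|_{L^t(\widehat\Z^r)}^{t}+O\bigl(\exp(-\sqrt{\log M})\bigr).
\end{split}
\end{equation}

\subsection{Models for the primes}

The Cram\'er model is
\[
 \Lambda_{\Cramer}(n)\coloneqq\prod_{p\le Y}\Bigl(1-\frac1p\Bigr)^{-1}\1_{p\nmid n}.
\]
The Siegel model $\Lambda_{\Siegel}$ of~\cite{TT} equals $\Lambda_{\Cramer}$ unless there is a Siegel zero $\beta$ belonging to a primitive real character $\chi$ of conductor $q_*\le Y$. In that case it equals $\Lambda_{\Cramer}(n)(1-\chi(n)n^{\beta-1})$, and $1-\beta\gg1/q_*$ by~\cite[Theorem~5.28]{IK}. For each $s$ there is $c>0$ such that
\begin{equation}\label{e:MTW}
 \|\Lambda-\Lambda_{\Siegel}\|_{U^s[M]}\ll\exp(-(\log M)^c).
\end{equation}
This is~\cite[Proposition~4.6]{MTW}, in the form given in~\cite[Lemma~3.1]{KMTT}. As we are free to reweight the primes, we can remove the Siegel zero at the outset.

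\begin{lemma}\label{l:primes}
For every $s\ge2$ there are $c>0$ and a function $\lambda\colon[M]\to[0,Y^2]$, supported on the primes, such that
$\|\lambda-\Lambda_{\Cramer}\|_{U^s[M]}\ll\exp(-(\log M)^c)$.
\end{lemma}

\begin{proof}
Changing a function by $O(Y^2)$ at $1$ and at the higher prime powers changes its $U^s[M]$ norm by a negative power of $M$. We may therefore ignore these points. Write the right-hand side of~\eqref{e:MTW} as $1/E$. If there is no Siegel zero, take $\lambda=\Lambda$.

If $q_*\le E^{1/4}$, take $\lambda(n)=\Lambda(n)/(1-\chi(n)n^{\beta-1})$ for $n\ge2$. Then
\[
 \lambda(n)-\Lambda_{\Cramer}(n)=\frac{\Lambda(n)-\Lambda_{\Siegel}(n)}{1-\chi(n)n^{\beta-1}}.
\]
On each class modulo $q_*$, the reciprocal of the denominator is monotone and of size $O(q_*)$. The norm of the difference is thus $O(q_*^2E^{-1}\log M)$.

If $q_*>E^{1/4}$, take $\lambda=\Lambda$. Since $n^{\beta-1}$ is monotone, it suffices to bound $\|\chi\Lambda_{\Cramer}\|_{U^s[M]}$. By~\eqref{e:model-norms}, its $2^s$-th power is a product of local cube averages, up to a negligible error. The factor at $p$ is at most $(1-1/p)^{-2^s}$. At an odd prime $p\mid q_*$ it is $O(p^{-1/2})$, by the Weil bound. As the odd part of $q_*$ is squarefree and $16\nmid q_*$, the product is $O((\log M)^{O(1)}q_*^{-1/4})$.
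\end{proof}

\subsection{Nilsequences}

We use the terminology of~\cite{GT-orbits,LSS}. A \emph{nilsequence} on $\Z^n$ of degree at most $t$, step at most $s$ and complexity at most $H$ is a function $\psi=F(g(\cdot)\Gamma)$ with the following data.
\begin{itemize}
\item $G$ is a connected, simply connected nilpotent Lie group of step at most $s$ and dimension at most $\log H$, with a filtration $(G_i)$ of degree at most $t$.
\item $G/\Gamma$ has an adapted $H$-rational Mal'cev basis.
\item $g$ is a polynomial sequence for $(G_i)$, and $\|F\|_{\mathrm{Lip}}\le H$.
\end{itemize}
The product of two nilsequences of degree at most $t$, step at most $s$ and complexity at most $H$ is another such, with complexity $\qp(H)$. Composition with an integer polynomial map of degree $d$ multiplies the degree by at most $d$, as one sees by using the filtration $(G_{\lceil i/d\rceil})$.

We write $G_{(s)}$ for the $s$th term of the lower central series. A \emph{horizontal character} is a continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subseteq\Z$. The function $F$ has \emph{frequency $\xi$} on a central subgroup $T$ if $F(ux)=e(\xi(u))F(x)$ for all $u\in T$.

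\begin{theorem}[Inverse theorem {\cite[Theorem~1.2]{LSS}}]\label{t:LSS}
Let $f$ be $1$-bounded on an interval $I$, with $\|f\|_{U^{t+1}[I]}\ge1/H$. There is a $1$-bounded nilsequence $\psi$ of degree at most $t$ and complexity $\qp(H)$ such that $|\E_{x\in I}f(x)\psi(x)|\ge1/\qp(H)$.
\end{theorem}

\begin{theorem}[Equidistribution {\cite{Leng}; see \cite[Theorem~5.4]{LSS}}]\label{t:Leng}
Let $\psi=F(g(\cdot)\Gamma)$ have degree at most $t$, step at most $s$ and complexity at most $H$. Suppose that $F$ has a frequency $\xi$ of height at most $H$ on $G_{(s)}$, and that $|\E_{y\in[M]^n}\psi(y)|\ge1/H$. Then either $M\le\qp(H)$, or there are at most $\dim G$ horizontal characters $\eta_i$, of height $\qp(H)$, with the following properties. Each $\eta_i\circ g$ is $\qp(H)$-major at scale $M$, and $\xi$ vanishes on $G'_{(s)}$, where $G'=\bigcap_i\ker\eta_i$.
\end{theorem}

For $s=1$ we use Weyl's inequality in its usual form: if $|\E_{y\in[M]^n}e(R(y))|\ge1/H$, then $R$ is $H^{O(1)}$-major at scale $M$.

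We also need three standard operations on a nilsequence $\psi=F(g(\cdot)\Gamma)$ of degree at most $t$, step at most $s$ and complexity at most $H$. They come from~\cite{GT-orbits}. For the dependence on the dimension, and for the complexity of rational subgroups, quotients and translates, see~\cite[Appendices~A and~B]{Leng} and~\cite[Section~5 and Appendix~B]{LSS}.
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item\label{N1} Let $T$ be $G_t$ or $G_{(s)}$. Then $F$ is uniformly within $1/H$ of a sum of $\qp(H)$ functions of Lipschitz norm $\qp(H)$, each with a frequency of height $\qp(H)$ on $T$.
\item\label{N2} If $t\ge1$ and $F$ has a frequency on $G_t$, then every $\Delta_h\psi$ is a nilsequence of degree at most $t-1$ and complexity $\qp(H)$. A nilsequence of degree $0$ is constant.
\item\label{N3} Let $\eta_i$ be at most $\dim G$ horizontal characters of height at most $H$, with each $\eta_i\circ g$ being $H$-major at scale $X$. Then $g=\varepsilon g'\gamma$ for polynomial sequences such that $g'$ takes values in $\bigcap_i\ker\eta_i$, the sequence $\varepsilon$ is $(\qp(H),X)$-smooth on $[\pm X]^n$, and $\gamma$ is $\qp(H)$-rational, with $\gamma(\cdot)\Gamma$ periodic of period $\qp(H)$.
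\end{enumerate}

\section{Uniformity estimates for polynomial configurations}\label{s:uniform}

We show here that our counts are controlled by Gowers norms of both the weight and the functions. We then prepare the step reduction.

\subsection{Generalized von Neumann estimates}

Control by the weight is provided by the following result.

\begin{proposition}[{\cite[Proposition~3.3]{KMTT}}]\label{p:weight-control}
Let $P_1,\ldots,P_{k-1}\in\Z[y]$ have degree at most $d$, and let $f_0,\ldots,f_{k-1}$ be $1$-bounded and supported on sets of size $O(X)$. There is $s=s(d,k)\ge2$ such that, for every $g\colon[M]\to\C$,
\[
 \Bigl|\frac1X\sum_x\E_{y\in[M]}g(y)f_0(x)\prod_{i=1}^{k-1}f_i(x+P_i(y))\Bigr|\ll\|g\|_{U^s[M]},
\]
uniformly in the coefficients of the $P_i$.
\end{proposition}

For control by the functions, we use a special case of the concatenation theorem of Kravitz, Kuca and Leng~\cite[Theorem~1.1]{KKL}.

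\begin{theorem}\label{t:KKL}
Let $\mathbf P_0,\ldots,\mathbf P_{k-1}\colon\Z\to\Z^n$ be fixed polynomials of degree at most $d$, whose coefficients $\beta_i$ of $t^d$ are distinct. Let $G_0,\ldots,G_{k-1}$ be $1$-bounded and supported on $[\pm O(M^d)]^n$, and suppose that
\[
 \Bigl|\sum_{x\in\Z^n}\E_{t\in[M]}\prod_iG_i(x+\mathbf P_i(t))\Bigr|\ge\frac{M^{dn}}H.
\]
Then either $M\le H^{O(1)}$, or there are $2\le s\ll1$ and sets $E_1,\ldots,E_s$, each of the form $(\beta_i-\beta_0)\cdot[\pm M^d]$ with $i\ne0$, such that
\[
 \sum_x\E_{h_l,h_l'\in E_l\ (1\le l\le s)}\Delta_{h_1-h_1'}\cdots\Delta_{h_s-h_s'}G_0(x)\ge H^{-O(1)}M^{dn}.
\]
\end{theorem}

We deduce a version with several variables and with the absolute value inside the average.

\begin{proposition}\label{p:function-control}
Let $P_0=0,P_1,\ldots,P_{k-1}\in\Z[y_1,\ldots,y_r]$ be fixed, with $\deg(P_i-P_j)=d$ for all $i\ne j$. There are $s\ge2$ and $c>0$ such that the following holds. Let $X=M^d$, and let $I$ be an interval of length $O(X)$ containing $x+P_i(y)$ for all $i$, $x\in[X]$ and $y\in[\pm M]^r$. If $\log M\le H\le M^c$, the $f_i$ are $1$-bounded, and
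\[
 \E_{y\in[\pm M]^r}\Bigl|\E_{x\in[X]}\prod_if_i(x+P_i(y))\Bigr|^2\ge\frac1H,
\]
then $\|f_j\|_{U^s[I]}\ge H^{-O(1)}$ for every $j$.
\end{proposition}

\begin{proof}
We may restrict every $f_i$ to $I$. We also restrict $f_0$ to $[X]$, which costs a factor $O(\log M)$ in its norm. The inner average is then $S(y)=X^{-1}\sum_{x\in\Z}\prod_if_i(x+P_i(y))$. After translating $x$ by $-P_j(y)$ and relabelling, we may assume that $j=0$.

\emph{Restriction to a line.}
Fix $v\in\Z^r$ at which the degree $d$ parts of the $P_i$ take distinct values $\alpha_i$, with $\alpha_0=0$. By averaging, there is $y_0=O(M)$ with $\E_{t\in[M]}|S(y_0+tv)|^2\gg1/H$. Write
\[
 P_i(y_0+tv)=\alpha_it^d+\sum_{l<d}b_{il}t^l.
\]
Expanding the square shows that, for $\gg X/H$ integers $h$, the functions $g_i=\Delta_hf_i$ satisfy
\begin{equation}\label{e:line}
 \Bigl|\sum_x\E_{t\in[M]}\prod_ig_i(x+P_i(y_0+tv))\Bigr|\gg\frac XH.
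\end{equation}

\emph{Removing the lower coefficients.}
Fix such an $h$. Let $N'$ be a sufficiently large constant multiple of $X$, and let $\widetilde g_i$ be the $N'$-periodic extension of $g_i$. Use coordinates $(x,u)$ on $\Z^n$, where $u=(u_{il})_{1\le i<k,\,1\le l<d}$, and let $e_0,e_{il}$ be the standard basis. Put $b(u)=\sum b_{il}u_{il}$ and
\[
 \mathbf P_0=0,\qquad \mathbf P_i(t)=\alpha_it^de_0+\sum_{1\le l<d}t^le_{il}\quad(i\ge1).
\]
These polynomials are fixed. Define $G_i(x,u)=\widetilde g_i(x+b(u)+b_{i0})$, restricted to $[N']^n$ if $i=0$ and to $[\pm2N']^n$ otherwise. For each $u\in[N']^{n-1}$, the variable $x+b(u)$ runs over a full period. Hence the sum in Theorem~\ref{t:KKL} is $(N')^{n-1}$ times the sum in~\eqref{e:line}.

Every direction supplied by that theorem is a multiple of $e_0$. So, for some $u$, the function $g=G_0(\cdot,u)$ on $\Z$ satisfies
\[
 \sum_{x,h_1,\ldots,h_s}\kappa_1(h_1)\cdots\kappa_s(h_s)\Delta_{h_1}\cdots\Delta_{h_s}g(x)\ge H^{-O(1)}X,
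\]
where $\kappa_l$ is the law of the difference of two uniform elements of $E_l$. The Fourier transform of $\kappa_l$ has integral $1/|E_l|\ll1/X$ and is nonnegative. Fourier inversion and the Gowers--Cauchy--Schwarz inequality therefore bound the left-hand side by $O(X^{-s}\|g\|_{U^s(\Z)}^{2^s})$.

The function $g$ is a sum of at most two translates of $g_0$, each restricted to an interval. It follows that $\|\Delta_hf_0\|_{U^s(\Z)}^{2^s}\ge H^{-O(1)}X^{s+1}$. Summing over $h$ proves the claim for the $U^{s+1}$ norm.
\end{proof}

\subsection{Estimates for nilsequences}

Our weights are unbounded, so we record the standard converse to the inverse theorem in a homogeneous form.

\begin{lemma}\label{l:converse}
Let $\psi$ be a nilsequence on $\Z^r$ of degree at most $t$ and complexity at most $H$. For every $f\colon[M]^r\to\C$,
\[
 |\E_{y\in[M]^r}f(y)\psi(y)|\le\qp(H)\|f\|_{U^{t+1}[M]}+H^{-1}\|f\|_{L^{2^t}}.
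\]
\end{lemma}

\begin{proof}
The case $t=0$ is clear. For $t\ge1$, use~\ref{N1} to approximate $\psi$ within $1/(2H)$ by $\sum_{j\le B}\psi_j$, where $B=\qp(H)$ and each $\psi_j$ has a frequency on $G_t$. Extend $f$ by zero. By~\ref{N2} and induction, for a sufficiently large $H'=\qp(H)$ we have
\begin{align*}
 |\E f\psi_j|^2
 &\le M^{-r}\sum_h|\E_y\Delta_hf(y)\Delta_h\psi_j(y)|\\
 &\le M^{-r}\sum_h\Bigl(\qp(H')\|\Delta_hf\|_{U^t[M]}+\frac{\|\Delta_hf\|_{L^{2^{t-1}}}}{H'}\Bigr)\\
 &\ll\qp(H')\|f\|_{U^{t+1}[M]}^2+\frac{\|f\|_{L^{2^t}}^2}{H'}.
\end{align*}
The last step is H\"older's inequality. Take $H'$ larger than a suitable multiple of $(HB)^2$, take square roots, and sum over $j$.
\end{proof}

\begin{lemma}[Lowering the step]\label{l:lower}
Let $s\ge2$, and let $\psi=F(g(\cdot)\Gamma)$ be a nilsequence on $\Z^m$ of degree at most $t$, step at most $s$ and complexity at most $H$. Suppose that $F$ has frequency $\xi$ on $G_{(s)}$. Let $\eta_i$ be as in~\ref{N3}, and suppose that $\xi$ vanishes on $G'_{(s)}$, where $G'=\bigcap_i\ker\eta_i$. Then, on $[\pm X]^m$, the function $\psi$ is uniformly within $1/H$ of a sum of $\qp(H)$ nilsequences of degree at most $t$, step at most $s-1$ and complexity $\qp(H)$.
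\end{lemma}

\begin{proof}
Factor $g=\varepsilon g'\gamma$ by~\ref{N3}. Take a Lipschitz partition of unity of mesh $1/\qp(H)$ on $(\R/4\Z)^m$, evaluated at $n/X$. Multiply its members by the indicators of the residue classes modulo the period of $\gamma(\cdot)\Gamma$. This gives a partition of unity into $\qp(H)$ nilsequences of degree $1$ and complexity $\qp(H)$.

If the mesh is small enough, then on the support of each member $\psi(n)$ is within $1/H$ of
\[
 F(\varepsilon_0g'(n)\gamma_0\Gamma)=F'\bigl(\gamma_0^{-1}g'(n)\gamma_0\Gamma\bigr),
 \qquad F'(x)\coloneqq F(\varepsilon_0\gamma_0x).
\]
Here $\varepsilon_0,\gamma_0$ are constants with coordinates of size $\qp(H)$. The group $G'$ is normal, so $\gamma_0^{-1}g'\gamma_0$ takes values in $G'$. The function $F'$ still has frequency $\xi$, and hence is invariant under $G'_{(s)}$. It thus defines a nilsequence on $G'/G'_{(s)}$, of step at most $s-1$ and complexity $\qp(H)$. Multiplying by the members of the partition and summing proves the lemma.
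\end{proof}

\begin{lemma}\label{l:major}
Let $Q$ satisfy Definition~\ref{d:surjective}\textup{(a)}, and let $R$ be a real polynomial of degree at most $t$ in $m$ variables. If $R\circ Q$ is $H$-major at scale $M$, then $R$ is $O(H)$-major at scale $X=M^d$.
\end{lemma}

\begin{proof}
Let $R_j$ be the top homogeneous part of $R$, with $j\ge1$. The degree $dj$ part of $R\circ Q$ is $R_j\circ Q^\sharp$. The image of $Q^\sharp$ contains an open set, so the map $R_j\mapsto R_j\circ Q^\sharp$ is injective. Its matrix is a fixed integer matrix. Hence there is a fixed integer $b\ge1$ such that each coefficient of $bR_j$ is a bounded integer combination of the coefficients of $R_j\circ Q^\sharp$.

If $q$ is the denominator for $R\circ Q$, it follows that $\|bq\alpha\|_{\R/\Z}\ll HM^{-dj}$ for each coefficient $\alpha$ of $R_j$. The same bound then holds for each coefficient of $R_j\circ Q$. So $(R-R_j)\circ Q$ is $O(H)$-major, with denominator $bq$, and we conclude by induction on $j$.
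\end{proof}

\section{A weight without local bias}\label{s:weight}

From now on $Q$ is locally surjective, $X=M^d$, and $z_0$ is a sufficiently large constant.

\subsection{Local weights}

\subsubsection{The real place}
By homogeneity, $Q^\sharp$ has a regular zero $u_0\in(0,1)^r$. Choose a product $\Phi(u)=\prod_j\Phi_j(u_j)$ of smooth nonnegative bump functions with $\Phi(u_0)>0$. We take its support to be a small subset of $(0,1)^r$ on which $Q^\sharp$ is a submersion and $|Q^\sharp|\le1/2$. The pushforward of $\Phi(u)\,du$ under $Q^\sharp$ then has a smooth density $J_0$ supported in $(-1,1)^m$, and $J_0(0)>0$.

\subsubsection{Small primes}
We use Hensel's lemma in the following form. If a polynomial map $\Z_p^r\to\Z_p^m$ is regular modulo $p$ at $y$, then it sends normalized Haar measure on $y+p\Z_p^r$ to normalized Haar measure on the image class modulo $p$.

For $p\le z_0$, let $a_p$ be the zero from Definition~\ref{d:surjective}(b). Let $\mathcal M_p=dQ(a_p)\Z_p^r$, and choose $e\ge1$ with $p^{e-1}\Z_p^m\subseteq\mathcal M_p$ for all these primes. Then
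\[
 Q(a_p+p^eu)=p^e\bigl(dQ(a_p)u+p^eR_p(u)\bigr)
\]
for a polynomial map $R_p$ over $\Z_p$. In a basis of $\mathcal M_p$, the bracketed map has coefficients in $\Z_p$ and reduces modulo $p$ to a linear surjection. So $Q$ sends Haar measure on $a_p+p^e\Z_p^r$ to Haar measure on $p^e\mathcal M_p$.

Let $W=\prod_{p\le z_0}p^e$, which is a constant. Choose $a\in\Z^r$ congruent to each $a_p$ modulo $p^e$, and set
\[
 v_0(y)\coloneqq W^r\1_{y\equiv a\ (\mathrm{mod}\ W)},\qquad
 \mathcal L\coloneqq\{n\in\Z^m:n\in p^e\mathcal M_p\text{ for }p\le z_0\}.
\]
Finally, put $J\coloneqq[\Z^m:\mathcal L]J_0$.

\subsubsection{Large primes}
For $p>z_0$, let $\mathcal G_p$ be the set of regular points of $Q$ in $(\F_p^\times)^r$. Define
\[
 \nu_p(n)\coloneqq\frac{|\mathcal G_p\cap Q^{-1}(n)|}{p^{r-m}},\qquad
 v_p(y)\coloneqq\frac{\1_{\mathcal G_p}(y)}{\nu_p(Q(y))},\qquad
 u_p(y)\coloneqq\frac{\1_{(\F_p^\times)^r}(y)}{(1-1/p)^r}.
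\]
Condition (c) says that $\nu_p$ never vanishes.

\begin{lemma}\label{l:local}
For $p>z_0$, the map $Q$ sends the measure $v_p(y)\,dy$ on $\Z_p^r$ to Haar probability measure on $\Z_p^m$. Moreover, each of $b=v_p-1$ and $b=u_p-1$ satisfies
\[
 |b|\le1,\qquad \E b=0,\qquad \E b^2\ll1/p.
\]
\end{lemma}

\begin{proof}
By definition, $v_p$ gives mass $p^{-m}$ to each fibre modulo $p$. Hensel's lemma gives the first assertion, and in particular $\E v_p=1$. The assertions about $u_p$ are immediate.

The set $\mathcal G_p\cap Q^{-1}(n)$ consists of the rational points of a smooth variety of pure dimension $r-m$ and bounded complexity. The Lang--Weil estimate~\cite{LW} gives
\[
 \nu_p(n)=c_p(n)+O(p^{-1/2}),
\]
where $c_p(n)\ll1$ counts the geometric components defined over $\F_p$. A rational point lies on exactly one geometric component, which is therefore defined over $\F_p$. Thus $c_p(n)\ge1$ for every $n$, and $0\le v_p\le2$.

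Since $\E\nu_p\le1$, the set $\mathcal E_p=\{n:c_p(n)\ge2\}$ has size $O(p^{m-1/2})$. We improve this using the main theorem of~\cite{CDM}. It states that the nonempty members of a definable family over finite fields have size $\mu p^j+O(p^{j-1/2})$, for one of finitely many pairs $(j,\mu)$ with $j\in\Z$ and $\mu>0$, and that the parameters giving each pair form a definable set. The second assertion shows that $\mathcal E_p$ is defined by one formula for all large $p$. The first then forces $|\mathcal E_p|\ll p^{m-1}$.

The complement of $\mathcal G_p$ lies in a hypersurface. It follows that $v_p=1+O(p^{-1/2})$ outside a set of $O(p^{r-1})$ points, which proves the variance bound.
\end{proof}

\subsection{Products of local weights}

Given functions $b_p$ of $y\bmod p$, indexed by a set of primes, write
\[
 \mathcal T_D(b_p)\coloneqq\sum_{|S|\le D}\ \prod_{p\in S}b_p.
\]
This is the expansion of $\prod_p(1+b_p)$, truncated to terms with at most $D$ primes.

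\begin{lemma}\label{l:products}
Let $b_p$ be real functions on $\F_p^r$, indexed by some of the primes in $(z,Y]$, where $z\ge2$. Suppose that $|b_p|\le1$ and $|\E b_p|+\E b_p^2\ll1/p$. The following hold on $\widehat\Z^r$, for fixed $s$ and fixed even $t$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\|\prod_p(1+b_p)\|_{L^t}\le(\log M)^{O(1)}$ and
\[
 \Bigl\|\prod_p(1+b_p)-\mathcal T_D(b_p)\Bigr\|_{L^t}\le2^{-D}(\log M)^{O(1)}.
\]
\item If $\E b_p=0$ for every $p$, then $\|\prod_p(1+b_p)-1\|_{U^s}^{2^s}\ll z^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For complex $|\zeta|\le2$, expanding the power gives $\E|1+\zeta b_p|^t=1+O(1/p)$. By independence, $\|\prod_p(1+\zeta b_p)\|_{L^t}\le(\log M)^{O(1)}$. Cauchy's formula on $|\zeta|=2$ shows that the coefficient of $\zeta^j$ has $L^t$ norm at most $2^{-j}(\log M)^{O(1)}$. Summing over $j>D$ proves (i).

For (ii), note that any three distinct vertices $y+\sigma\cdot h$, $\sigma\in\{0,1\}^s$, of a random cube in $\F_p^r$ are independent and uniform. Let $S\subseteq\{0,1\}^s$, and expand $\E\prod_{\sigma\in S}(1+b_p(y+\sigma\cdot h))$. Terms with one or two factors $b_p$ vanish. Those with at least three are bounded by $(\E|b_p|)^3\ll p^{-3/2}$. The product of these averages over $p$ is therefore $1+O(z^{-1/2})$. The main terms cancel in the alternating sum over $S$ that defines the norm.
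\end{proof}

\subsection{The global weight}

Let $\lambda$ be given by Lemma~\ref{l:primes}, for the order of norm in Proposition~\ref{p:weight-control}. Let $c_1$ be the exponent in that lemma. Fix $0<c_2<\min(c_1/3,1/7)$ and set
\[
 w\coloneqq\exp((\log M)^{c_2}),\qquad D\coloneqq\lceil\log w\rceil.
\]
After decreasing $c_2$ we have $w<Y$. Define
\begin{align*}
 \tau&\coloneqq\mathcal T_D\bigl((1-1/p)^rv_p-1:\ z_0<p\le w\bigr),\\
 \rho&\coloneqq v_0\,\tau\prod_{z_0<p\le Y}u_p,\\
 \omega(y)&\coloneqq\prod_{p\le z_0}\Bigl(1-\frac1p\Bigr)^r\cdot\Phi\Bigl(\frac yM\Bigr)v_0(y)\tau(y)\prod_{j=1}^r\lambda(y_j).
\end{align*}
The function $v_0\tau$ is a linear combination of indicators of residue classes. The moduli and the sum of the absolute values of the coefficients are at most $w^{O(D)}=\exp(O((\log M)^{2c_2}))$. In particular, $|\omega|\le\exp(\sqrt{\log M})$, and~\eqref{e:model-norms} applies to $\rho$.

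\begin{lemma}\label{l:replace}
There is $c>0$ such that, for all $1$-bounded $f_0,\ldots,f_{k-1}$,
\[
 \E_{y\in[M]^r}\Bigl(\omega(y)-\Phi\Bigl(\frac yM\Bigr)\rho(y)\Bigr)\mathcal C_f(Q(y))\ll\exp(-(\log M)^c).
\]
\end{lemma}

\begin{proof}
The coordinates of $a$ are coprime to $W$. So replacing every $\lambda$ by $\Lambda_{\Cramer}$ turns $\omega$ into $\Phi(\cdot/M)\rho$. We make these replacements one at a time.

At the $j$th step, expand $v_0\tau$ into residue classes and fix all variables except $y_j$. Restrict $f_0$ to $[X]$, and the other $f_i$ to an interval of length $O(X)$ containing their arguments. Proposition~\ref{p:weight-control} bounds the average over $y_j$ by the $U^s[M]$ norm of $(\lambda-\Lambda_{\Cramer})\Phi_j(\cdot/M)$ on a residue class. This is $O(\exp(-(\log M)^{c_1})\log M)$.

The nonnegative functions $\lambda$ and $\Lambda_{\Cramer}$ have mean $O(\log M)$, so the other variables contribute a power of $\log M$. The expansion contributes $\exp(O((\log M)^{2c_2}))$. Since $2c_2<c_1$, the lemma follows.
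\end{proof}

Define measures $\mu_1,\mu_2$ on $[\pm X]^m$, the first of them signed, by
\[
 \int\psi\,d\mu_1\coloneqq\E_{y\in[M]^r}\Phi\Bigl(\frac yM\Bigr)\rho(y)\psi(Q(y)),\qquad
 \int\psi\,d\mu_2\coloneqq\frac1{X^m}\sum_{n\in\mathcal L}J\Bigl(\frac nX\Bigr)\psi(n).
\]
Set $\mu\coloneqq\mu_1-\mu_2$. The next proposition contains all that we need about these measures. The bounds in part~(ii) do not involve $w$.

\begin{proposition}[Properties of the weight]\label{p:weight}
Fix $s,t\in\mathbb N$. There is $C\ge1$ such that the following hold whenever $\log M\le H\le w^{1/C}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\|\rho\|_{L^t([M]^r)}\le(\log M)^{O(1)}$. In particular, the total variation $\|\mu\|$ is at most $(\log M)^{O(1)}$.
\item There is a function $\rho_H(y)=\sum_\theta c_\theta e(\theta\cdot y)$, where the $\theta$ are rational vectors of denominator $\qp(H)$ and $\sum_\theta|c_\theta|\le\qp(H)$, such that
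\[
 \|\rho-\rho_H\|_{U^s[M]}\le\frac1H,\qquad \|\rho_H\|_{L^t([M]^r)}\le(\log M)^{O(1)}.
\]
\item If $R$ has degree at most $t$ and is $H$-major at scale $X$, then
\[
 \int e(R(n))\,d\mu(n)\ll w^{-1/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $t$ is even and $t\ge2^s$. On $\widehat\Z^r$, let
\[
 \rho_\infty\coloneqq v_0\prod_{z_0<p\le w}v_p\prod_{w<p\le Y}u_p.
\]
We have $u_p\cdot(1-1/p)^rv_p=v_p$, and $\prod_{p\le Y}u_p\le(\log M)^{O(1)}$ pointwise. Lemmas~\ref{l:local} and~\ref{l:products}(i) therefore give
\begin{equation}\label{e:rho-infty}
 \|\rho-\rho_\infty\|_{L^t(\widehat\Z^r)}\le2^{-D}(\log M)^{O(1)}\ll w^{-1/2}
\end{equation}
and $\|\rho_\infty\|_{L^t}\le(\log M)^{O(1)}$. Part (i) follows from~\eqref{e:model-norms}.

For (ii), put $z=H^C\le w$ and
\[
 \rho_H\coloneqq v_0\,\mathcal T_{\lceil\log z\rceil}(v_p-1:\ z_0<p\le z).
\]
This is a sum of $\exp(O(\log^2z))$ bounded periodic functions with periods $\exp(O(\log^2z))$. So it has a Fourier expansion of the required kind. By Lemma~\ref{l:products}(i), it is within $z^{-1/2}(\log M)^{O(1)}$ of $\rho'=v_0\prod_{z_0<p\le z}v_p$ in $L^t(\widehat\Z^r)$. Also
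\[
 \rho_\infty-\rho'=\rho'\cdot\Bigl(\prod_{z<p\le w}v_p\prod_{w<p\le Y}u_p-1\Bigr).
\]
The two factors depend on disjoint sets of primes, so their Gowers norms multiply. By Lemma~\ref{l:products}(ii) and~\eqref{e:rho-infty},
\[
 \|\rho-\rho_H\|_{U^s(\widehat\Z^r)}\le z^{-1/2^{s+1}}(\log M)^{O(1)}.
\]
The exponent of $\log M$ is independent of $C$. Taking $C$ large and applying~\eqref{e:model-norms} proves (ii).

For (iii), write $e(R(n))=h(n)\phi(n/X)$. Here $h$ and $\phi$ have modulus one, $h$ has period $q\le H$, and $\phi$ has Lipschitz constant $O(H)$ on bounded sets. Since $Q(y)/X=Q^\sharp(y/M)+O(1/M)$, Lemma~\ref{l:sieve} and~\eqref{e:rho-infty} give
\[
 \int e(R)\,d\mu_1=\int_{\R^m}\phi J_0\cdot\int_{\widehat\Z^r}\rho_\infty(y)h(Q(y))\,dy+O(w^{-1/2}).
\]
Every prime factor of $q$ is at most $w$. By the construction of $v_0$ and Lemma~\ref{l:local}, the second integral is exactly the mean of $h$ on $\mathcal L$. Splitting $\mathcal L$ into cosets of $q\mathcal L$ and comparing sums with integrals gives the same main term for $\int e(R)\,d\mu_2$, with error $H^{O(1)}/X$.
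\end{proof}

\section{Comparison with the linear count}\label{s:comparison}

\subsection{Comparison on nilsequences}

\begin{proposition}\label{p:nil}
For every $t\ge1$ there is $c>0$ with the following property. Let $H=\exp((\log M)^c)$. Every nilsequence $\psi$ on $\Z^m$ of degree at most $t$ and complexity at most $H$ satisfies $|\int\psi\,d\mu|<1/H$.
\end{proposition}

\begin{proof}
The argument involves boundedly many quantities $\qp(H)$, whose exponents are independent of $c$. We choose $c$ so small that all of them are $w^{o(1)}$. Proposition~\ref{p:weight} then applies throughout, and the first alternative in Theorem~\ref{t:Leng} never occurs.

Call a nilsequence \emph{biased} if it has degree at most $t$ and complexity $\qp(H)$, and $|\int\psi\,d\mu|\ge1/\qp(H)$. If the proposition fails, there is a biased nilsequence of some step $s\le t$. We show that $s$ can be lowered if $s\ge2$, and that $s=1$ is impossible.

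\emph{Isolating a frequency.}
Apply~\ref{N1} with $T=G_{(s)}$ and with a sufficiently large $\qp(H)$ in place of $H$. Since $\|\mu\|\le(\log M)^{O(1)}$, one of the resulting terms is biased. So we may assume that $\psi=F(g(\cdot)\Gamma)$, where $F$ has a frequency $\xi$ of height $\qp(H)$ on $G_{(s)}$. At least one of $\int\psi\,d\mu_1$ and $\int\psi\,d\mu_2$ has magnitude at least $1/\qp(H)$.

\emph{Removing the weight.}
Suppose that it is the first. Regard $\Phi$ as a function on the torus. Then $y\mapsto\Phi(y/M)\psi(Q(y))$ is a nilsequence of degree at most $dt$ and complexity $\qp(H)$. For sufficiently large $H_1=\qp(H)$, Lemma~\ref{l:converse} and Proposition~\ref{p:weight}(i)--(ii) show that replacing $\rho$ by $\rho_{H_2}$ changes $\int\psi\,d\mu_1$ by at most
\[
 \frac{\qp(H_1)}{H_2}+\frac{(\log M)^{O(1)}}{H_1}.
\]
We choose first $H_1$ and then $H_2$, both $\qp(H)$, so that this is less than half of $|\int\psi\,d\mu_1|$. Now expand $\rho_{H_2}$ and $\Phi$ in Fourier series, truncating the latter at height $\qp(H)$. We obtain $\theta\in\R^r$ such that the linear form $\theta\cdot y$ is $\qp(H)$-major at scale $M$ and
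\begin{equation}\label{e:bias-one}
 |\E_{y\in[M]^r}e(\theta\cdot y)\psi(Q(y))|\ge1/\qp(H).
\end{equation}

If instead the second integral is large, expand $J(n/X)\1_{\mathcal L}(n)$ in the same way. This gives a linear form $\theta\cdot n$ that is $\qp(H)$-major at scale $X$, with
\begin{equation}\label{e:bias-two}
 |\E_{n\in[\pm X]^m}e(\theta\cdot n)\psi(n)|\ge1/\qp(H).
\end{equation}

\emph{The case $s\ge2$.}
Suppose that~\eqref{e:bias-one} holds. Apply Theorem~\ref{t:Leng} on $G\times\R$ to the sequence $y\mapsto(g(Q(y)),\theta\cdot y)$, noting that $(G\times\R)_{(s)}=G_{(s)}\times\{0\}$. We obtain horizontal characters $(\eta_i,k_i)$ of height $\qp(H)$ such that each polynomial
\[
 \eta_i(g(Q(y)))+k_i\,\theta\cdot y
\]
is $\qp(H)$-major at scale $M$. The second summand is itself $\qp(H)$-major, and hence so is the first. By Lemma~\ref{l:major}, each $\eta_i\circ g$ is $\qp(H)$-major at scale $X$. Put $G'=\bigcap_i\ker\eta_i$. The joint kernel of the $(\eta_i,k_i)$ contains $G'\times\{0\}$, so $\xi$ vanishes on $G'_{(s)}$.

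If~\eqref{e:bias-two} holds, we translate the box and reach the same conclusions without Lemma~\ref{l:major}.

In either case, apply Lemma~\ref{l:lower} with a sufficiently large $\qp(H)$. The approximation is uniform on $[\pm X]^m$, which supports $\mu$. So one of its terms is a biased nilsequence of step at most $s-1$.

\emph{The case $s=1$.}
Here $\psi$ is a constant of size $\qp(H)$ times $e(R)$, where $R=\xi\circ g$ has degree at most $t$. Apply Weyl's inequality to~\eqref{e:bias-one} or~\eqref{e:bias-two} and subtract the linear phase. Using Lemma~\ref{l:major} in the first case, we find that $R$ is $\qp(H)$-major at scale $X$. Proposition~\ref{p:weight}(iii) now gives $1/\qp(H)\ll w^{-1/2}$, a contradiction.
\end{proof}

\subsection{Comparison for bounded functions}

We pass to general functions by the dual function argument used in~\cite{PSS,AS} and~\cite[Section~4]{KMTT}.

\begin{proof}[Proof of Theorem~\ref{t:comparison}]
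Write $\Theta(f)=\int\mathcal C_f\,d\mu$. By Lemma~\ref{l:replace}, it suffices to prove that $|\Theta(f)|<1/H$ for $H=\exp((\log M)^c)$ and some small $c>0$. Let $I=[\pm C_1X]$, where $C_1$ is a large constant.

\emph{Gowers norm control.}
We claim that there is $s\ll1$ such that, for $1$-bounded inputs and $\log X\le H'\le w$,
\begin{equation}\label{e:control}
 |\Theta(f)|\ge1/H'\quad\Longrightarrow\quad\|f_j\|_{U^s[I]}\ge(H')^{-O(1)}\quad\text{for every }j.
\end{equation}
By Cauchy--Schwarz and Proposition~\ref{p:weight}(i), one of
\[
 \E_{y\in[\pm M]^r}|\mathcal C_f(Q(y))|^2,\qquad \E_{n\in[\pm X]^m}|\mathcal C_f(n)|^2
\]
is at least $(H')^{-O(1)}$. The components of $Q^\sharp$ are linearly independent, so $(L_i-L_j)\circ Q$ has degree $d$ for $i\ne j$. Thus Proposition~\ref{p:function-control} applies to the first average. It applies to the second with $(1,X)$ in place of $(d,M)$. This proves~\eqref{e:control}.

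\emph{Replacing the inputs.}
Suppose that $|\Theta(f)|\ge1/H$. For each $j$ we have $\Theta(f)=X^{-1}\sum_xf_j(x)\mathcal D_j(x)$, where
\[
 \mathcal D_j(x)\coloneqq\int\1_{[X]}(x-L_j(n))\prod_{i\ne j}f_i\bigl(x+L_i(n)-L_j(n)\bigr)\,d\mu(n).
\]
This function is supported on $I$ and bounded by $B=1+\|\mu\|\le(\log M)^{O(1)}$. Cauchy--Schwarz gives $X^{-1}\sum_x|\mathcal D_j(x)|^2\gg H^{-2}$. So $\Theta$ remains at least $H^{-O(1)}$ when $f_j$ is replaced by $\overline{\mathcal D_j}/B$.

By~\eqref{e:control} and Theorem~\ref{t:LSS}, there is a $1$-bounded nilsequence $\psi_j$ on $\Z$, of degree at most $s-1$ and complexity $\qp(H)$, such that
\[
 \Bigl|\frac1X\sum_x\psi_j(x)\mathcal D_j(x)\Bigr|\ge\frac1{\qp(H)}.
\]
The left-hand side is $|\Theta|$ with $f_j$ replaced by $\psi_j$. Carrying this out for $j=0,\ldots,k-1$ in turn, we obtain $|\Theta(\psi_0,\ldots,\psi_{k-1})|\ge1/\qp(H)$.

Hence, for some $x\in[X]$, the function $\psi(n)=\prod_i\psi_i(x+L_i(n))$ satisfies $|\int\psi\,d\mu|\ge1/\qp(H)$. It is a nilsequence on $\Z^m$ of degree at most $s-1$ and complexity $\qp(H)$. For small enough $c$, this contradicts Proposition~\ref{p:nil}.
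\end{proof}

\section{Proofs of the density bounds}\label{s:density}

\subsection{Locally surjective maps}

\begin{lemma}\label{l:examples}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every nonconstant $P\in\Z[y]$, the map $Q(y_1,y_2)=P(y_1)-P(y_2)$ is locally surjective.
\item Let $d\ge2$ and $r\ge m+2$. If every nonzero complex zero of $Q^\sharp$ is regular, then $Q$ satisfies Definition~\ref{d:surjective}\textup{(c)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition (a) holds at $(1,1)$. Condition (b) holds at $(u,u)$, for any integer $u$ coprime to $p$ with $P'(u)\ne0$. For large $p$, such a diagonal point also provides a regular preimage of $0$ modulo $p$.

Let $p$ be large and $n\in\F_p^\times$. We claim that $P(y_1)-P(y_2)-n$ is absolutely irreducible. Suppose that it equals $FG$, with both factors nonconstant. The product of their leading forms is a multiple of $y_1^d-y_2^d$, which is divisible by $y_1-y_2$ exactly once. So one leading form, say that of $F$, does not vanish at $(1,1)$. Then $F(y,y)$ is nonconstant, contradicting $F(y,y)G(y,y)=-n$.

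By Lang--Weil, the fibre over $n$ has $p+O(\sqrt p)$ points. Only $O(1)$ of them satisfy $y_1y_2P'(y_1)=0$. This proves (c).

(ii) For large $p$, the variety $V=\{Q^\sharp=0\}\subseteq\mathbf P^{r-1}$ over $\overline{\F}_p$ is a smooth complete intersection of positive dimension. It is therefore irreducible, and since $d\ge2$ it lies in no hyperplane. Homogenize the equations $Q=n$ to obtain $V_n\subseteq\mathbf P^r$, whose section at infinity is $V$.

Each component of $V_n$ has dimension at least $r-m$. It thus meets the hyperplane at infinity in dimension at least $\dim V$, and so contains $V$. The Jacobian has rank $m$ along $V$, so $V_n$ is smooth there and has only one component. The regular points of $V_n$ with no zero coordinate form a nonempty open subset. By Lang--Weil, this subset has a rational point, uniformly in $n$, once $p$ is large.
\end{proof}

\subsection{The linear count}

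We use the averaging argument of Varnavides in the following form.

\begin{lemma}\label{l:varnavides}
Fix $b\in\mathbb N$, $0<\kappa\le1$, and a set $\mathcal I\ni0$ of $\ell\ge3$ consecutive integers. Let $A\subseteq[X]$ have density $\delta>4r_\ell(T)/T$, where $T\le\kappa X/b$. Then there are $\gg X^2/T^4$ pairs $(x,n)$ with
\[
 0<n\le\kappa X,\qquad b\mid n,\qquad x+n\cdot\mathcal I\subseteq A.
\]
\end{lemma}

\begin{proof}
Consider the progressions $x_0+bq\cdot[T]$ with $-X<x_0\le X$ and $1\le q\le\kappa X/(bT)$. There are $\gg X^2/T$ of them, and the mean density of $A$ on them is $\delta/2$. On a proportion at least $\delta/4\ge1/T$ of them the density is at least $\delta/4$, and each of these yields a pair $(x,n)$. A given pair arises from at most $T^2$ progressions.
\end{proof}

\subsection{Proofs of the theorems}

We start with a step common to both theorems. Put $M=\lceil N^{1/d}\rceil$ and $X=M^d$, so that $N\le X\ll N$. Let $\delta=|A|/X$, and apply Theorem~\ref{t:comparison} with every $f_i=\1_A$.

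By the hypothesis on $A$, a tuple of primes $y$ contributes only if $L_i(Q(y))=L_j(Q(y))$ for some $i\ne j$. There are $O(M^{r-1})$ such tuples, and $|\omega|\le M^{o(1)}$. Let $b=[\Z^m:\mathcal L]$, so that $b\Z^m\subseteq\mathcal L$. Choose $0<\kappa\le1$ with $J\ge J(0)/2$ on $[0,\kappa]^m$. All terms in the linear count are nonnegative. So, for some $c_3>0$,
\begin{equation}\label{e:few}
 \#\bigl\{(x,n):n\in b\Z^m\cap(0,\kappa X]^m,\ x+L_i(n)\in A\text{ for all }i\bigr\}
 \ll\frac{X^{m+1}}{\exp((\log N)^{c_3})}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:two}]
By Lemma~\ref{l:examples}(i), the bound~\eqref{e:few} holds with $m=1$ and $L_i(n)=a_in$. Let $T=\lfloor\exp((\log N)^{c_3/2})\rfloor$. If $\delta>4r_\ell(T)/T$, then Lemma~\ref{l:varnavides} contradicts~\eqref{e:few}. This proves (1), and (2) follows from~\eqref{e:szemeredi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
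We may assume that $N$ is large. Suppose that $\delta\ge1/H$, where $H=\exp((\log N)^c)$ and $c$ is small. Let $\mathcal I$ be an interval of at least three integers containing $0$ and all coefficients of the $L_i$.

By~\eqref{e:szemeredi}, Lemma~\ref{l:varnavides} applies with some $T=\qp(H)$. So there are at least $X/\qp(H)$ multiples $n_1$ of $b$ in $(0,\kappa X]$ for which the set
\[
 \{x:x+n_1\cdot\mathcal I\subseteq A\}\subseteq[X]
\]
has density at least $1/\qp(H)$. Apply the same argument to each of these sets, and continue for $m$ steps in all. We obtain at least $X^{m+1}/\qp(H)$ pairs $(x,n)$, with $n\in b\Z^m\cap(0,\kappa X]^m$, such that
\[
 x+n_1\cdot\mathcal I+\cdots+n_m\cdot\mathcal I\subseteq A.
\]
Each of these is counted in~\eqref{e:few}, which is a contradiction for small enough $c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:erdos}]
Suppose that $A$ has no such progression of length $k$. This property is invariant under translation. Theorem~\ref{t:two}(2), with $a_i=i$, therefore shows that the elements of $A$ in $(2^j,2^{j+1}]$ have reciprocal sum $O(\exp(-(j\log2)^{c'}))$. These bounds are summable in $j$, a contradiction.
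\end{proof}

\end{document}
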